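\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Regular conditional probabilities and perfectness of probability measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A countably generated perfect probability space has a regular conditional probability given each of its sub-$\sigma$-algebras. Converses are known for stronger forms of conditioning, which involve a second measurable space. This paper settles the converse for the classical form: the statement that a probability space with regular conditional probabilities given all sub-$\sigma$-algebras must be perfect is independent of ZFC. We first characterise this property, for subspaces of the Cantor space, in terms of Borel images and probability bimeasures. We deduce in ZFC that a countably generated space is perfect exactly when its square has the property, and that the converse holds in the iterated Sacks model. Under Martin's axiom we then construct a nonmeasurable set of reals on which every Borel probability measure has the property. Finally, we show that the values of Cicho\'n's diagram and of the continuum do not suffice to decide the question.
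\end{abstract}

\tableofcontents

\section{Introduction}

Conditional probabilities exist one event at a time by the Radon--Nikodym theorem, but they cannot always be assembled into a family of measures~\cite{Dieudonne,Doob}. The \emph{perfect} measures of Gnedenko and Kolmogorov~\cite{GK} avoid this difficulty on countably generated $\sigma$-algebras~\cite{Jirina,Sazonov}. Perfectness is also known to be necessary for two stronger forms of conditioning~\cite{Faden,MR}. This paper concerns the classical form. We say that a probability space has the \emph{Doob property} if it has a regular conditional probability given each of its sub-$\sigma$-algebras, and we study the statement
\begin{equation}\tag{D}\label{D}
\textit{every probability space with the Doob property is perfect.}
\end{equation}
Our results are as follows.
\begin{enumerate}
\item In Section~\ref{sec:bimeasures}, we characterise the Doob property for subspaces of the Cantor space with the coin-tossing measure. Theorem~\ref{thm:char} splits it into a closure condition for Borel images and a disintegration condition for bimeasures.
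\item In Section~\ref{sec:positive}, we give conditions under which the Doob property forces perfectness. Theorem~\ref{thm:square} shows in ZFC that $P$ is perfect whenever $P\otimes P$ has the Doob property. Theorem~\ref{thm:positive} derives \eqref{D} from either of two hypotheses that are known to be consistent.
\item In Section~\ref{sec:negative}, we refute \eqref{D} under Martin's axiom, and in particular under the continuum hypothesis. The space constructed in Theorem~\ref{thm:example} has the Doob property for all of its probability measures at once. Our main result, Theorem~\ref{thm:main}, concludes that \eqref{D} is independent of ZFC.
\end{enumerate}

\subsection{Background on regular conditional probabilities}

Faden~\cite{Faden} distinguishes three forms of conditioning for a probability space $(\Omega,\cA,P)$. The \emph{product} form asks that every measure on a product $Y\times\Omega$ with second marginal $P$ be disintegrated by a kernel from $Y$ to $\Omega$. The \emph{quotient} form asks for a kernel from $Y$ to $\Omega$ that conditions on a given measurable map $\Omega\to Y$. The \emph{subfield} form is the Doob property. Each form implies the next.

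For countably generated spaces, Faden showed that the first two forms are equivalent to perfectness. Maitra and Ramakrishnan~\cite{MR} showed that the product form, with $Y=\mathbb{R}$, implies perfectness for any $\sigma$-algebra. Pachl~\cite{Pachl} characterised countably compact measures by a related disintegration property, and Ramachandran~\cite{Ram79} gave a characterisation of perfectness through a sub-$\sigma$-algebra given which a regular conditional probability exists. Without countable generation, a perfect space need not have the Doob property~\cite{Ram81}.

The first two forms require a conditional measure at points of $Y$ that need not come from any point of $\Omega$. This is how they detect the points that a nonperfect space is missing. The Doob property refers only to $\Omega$, so it offers no direct access to those points. To our knowledge, whether it implies perfectness has not previously been decided.

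\subsection{Almost invariant sets}

The problem reduces to sets $X$ of reals of full outer measure. We show that the Doob property forces every Borel image of $X$ to lie in $X$, up to a null set. In particular, $X$ is almost invariant under translations. Sierpi\'nski~\cite{Sierpinski} constructed nonmeasurable almost invariant sets from the continuum hypothesis, and Kakutani and Oxtoby~\cite{KO} used sets that are almost invariant under much larger groups. Laczkovich~\cite{Laczkovich} showed that, consistently, Sierpi\'nski's sets do not exist. His theorem, and a theorem of Miller~\cite{Miller} on continuous images of sets of reals, supply the models in which we verify \eqref{D}.

Our counterexample follows Sierpi\'nski's pattern of closing off under more and more maps along a transfinite sequence. We use Markov kernels in place of maps, because the conditional measures must be controlled as well as the points.

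\subsection{Notation}

All measures are probability measures. We write $C=\{0,1\}^{\mathbb{N}}$ for the Cantor space, which is a group under addition modulo $2$, and $\lambda$ for its Haar measure. A set is \emph{null} if it is contained in a measurable set of measure zero, and \emph{conull} if its complement is null. A statement holds for almost every $u\in Y$ if the set of $u\in Y$ where it fails is null; the set $Y$ need not be measurable. Subsets of $C$ have their relative Borel $\sigma$-algebras. If $\nu(E)>0$, then $\nu^E$ denotes the normalised restriction of $\nu$ to $E$.

A \emph{kernel} $k$ from $Y$ to $Z$ assigns a measure $k(y)$ on $Z$ to every $y\in Y$, so that $y\mapsto k(y)(B)$ is measurable for each measurable $B$. For a measure $\tau$ on $Y$ we put $\tau k=\int k(y)\dd\tau(y)$. A \emph{Borel kernel} is a kernel from $C$ to $C$.

We write $\cont$ for the cardinality of the continuum. The cardinal $\mathrm{add}(\cN)$ is the least number of $\lambda$-null sets whose union is not null. The cardinal $\mathrm{cof}(\cN)$ is the least size of a family of null sets such that every null set is contained in one of them.

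\section{Conditioning on subspaces}\label{sec:subspaces}

In this section, we express the Doob property of a subspace of $C$ in terms of disintegrations on $C$, and we reduce \eqref{D} to this case.

\subsection{Perfect measures and the Doob property}

\begin{definition}[Doob property]
Let $(\Omega,\cA,P)$ be a probability space and $\cS\subseteq\cA$ a sub-$\sigma$-algebra. A \emph{regular conditional probability given $\cS$} is a kernel $Q$ from $(\Omega,\cS)$ to $(\Omega,\cA)$ such that
\[P(S\cap A)=\int_S Q(\omega)(A)\dd P(\omega)\qquad(S\in\cS,\ A\in\cA).\]
We say that $P$ has the \emph{Doob property} if such a kernel exists for every $\cS$.
\end{definition}

\begin{definition}[Perfect measure~\cite{GK}]
The measure $P$ is \emph{perfect} if $f(\Omega)$ is $f_*P$-conull for every measurable $f\colon\Omega\to\mathbb{R}$.
\end{definition}

We use the following facts about standard Borel spaces~\cite[12.2, 17.35, 17.41, 21.10]{Kechris}.
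\begin{enumerate}[label=(F\arabic*)]
\item A measurable map from a subset of $C$ to a standard Borel space extends to a Borel map on $C$.
\item For a measure $\nu$ on $C$ and a Borel map $\pi\colon C\to C$, there is a Borel kernel $u\mapsto\nu_u$ with
$\nu(\pi^{-1}D\cap B)=\int_D\nu_u(B)\dd\pi_*\nu(u)$
for all Borel $D,B$. It is unique up to a $\pi_*\nu$-null set, and is called the \emph{disintegration} of $\nu$ over $\pi$.
\item Any two atomless measures on standard Borel spaces correspond under a Borel isomorphism.
\item Borel images of Borel sets are universally measurable.
\end{enumerate}

\begin{definition}[Carried measure]
A Borel measure $\nu$ on $C$ is \emph{carried by} $X\subseteq C$ if every Borel set disjoint from $X$ is $\nu$-null. Its \emph{trace} on $X$ is then the measure $\nu_X(B\cap X)=\nu(B)$.
\end{definition}

Every measure on $X$ is the trace of a unique measure carried by $X$. Three further observations follow directly from the definition. If $\nu$ is carried by $X$, then so is every measure absolutely continuous with respect to $\nu$. If $\nu$ is carried by $X$ and $\varphi$ is Borel, then $\varphi_*\nu$ is carried by $\varphi(X)$. If $\nu$ is carried by $X\cup N$ and $N$ is $\nu$-null, then $\nu$ is carried by $X$.

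The trace $\nu_X$ is perfect if and only if $X$ is $\nu$-conull. For one direction, apply the definition to an embedding of $C$ in $\mathbb{R}$. For the other, apply (F1) and (F4) to a conull Borel subset of $X$.

\subsection{Kernels between subspaces}

\begin{lemma}\label{lem:kernel}
Let $\tau$ be carried by $Y\subseteq C$, let $l$ be a Borel kernel, and suppose that $\tau l$ is carried by $X\subseteq C$. The following are equivalent.
\begin{enumerate}
\item There is a kernel $k$ from $Y$ to $X$ such that, for all Borel $D,B$,
\[\int_{D\cap Y}k(u)(B\cap X)\dd\tau_Y(u)=\int_D l(u)(B)\dd\tau(u).\]
\item The measure $l(u)$ is carried by $X$ for $\tau$-almost every $u\in Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (1). For each clopen $B$, extend $u\mapsto k(u)(B\cap X)$ to a Borel function $g_B\colon C\to[0,1]$. Then $g_B$ and $l(\cdot)(B)$ have the same $\tau$-integral over every Borel set, so they agree almost everywhere. There are only countably many clopen sets. Hence, for almost every $u\in Y$, the measure $l(u)$ is the image of $k(u)$ under the inclusion $X\to C$, and so is carried by $X$.

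Assume (2), and let $N$ be a Borel null set containing the exceptional points. Put $k(u)=l(u)_X$ for $u\in Y\setminus N$, and $k(u)=(\tau l)_X$ for $u\in Y\cap N$. This kernel satisfies (1).
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\nu$ be carried by $X\subseteq C$. Then $\nu_X$ has the Doob property if and only if, for every Borel $\pi\colon C\to C$, the disintegration of $\nu$ over $\pi$ satisfies
\begin{equation}\label{eq:criterion}
\nu_u\text{ is carried by }X\text{ for }\pi_*\nu\text{-almost every }u\in\pi(X).
\end{equation}
\end{proposition}
\begin{proof}
Let $\cS_\pi$ be the $\sigma$-algebra on $X$ generated by $\pi|_X$. The kernels from $(X,\cS_\pi)$ to $X$ are exactly the maps $k\circ\pi$, where $k$ is a kernel from $\pi(X)$ to $X$. Apply Lemma~\ref{lem:kernel} with $Y=\pi(X)$, $\tau=\pi_*\nu$ and $l(u)=\nu_u$. It shows that \eqref{eq:criterion} holds exactly when there is a regular conditional probability given $\cS_\pi$.

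It remains to see that these $\sigma$-algebras suffice. Any sub-$\sigma$-algebra $\cS$ is separable for the pseudometric $\nu_X(S\triangle S')$. Choose Borel sets $B_n$ such that the sets $B_n\cap X$ form a dense subset of $\cS$, and let $\pi=(1_{B_n})_n$. Then $\cS_\pi\subseteq\cS$, and every member of $\cS$ differs from a member of $\cS_\pi$ by a null set. So a regular conditional probability given $\cS_\pi$ is also one given $\cS$.
\end{proof}

\begin{example}\label{ex:conull}
\textbf{Conull sets.}
If $X$ contains a conull Borel set $B$, then $\nu_u(B)=1$ for almost every $u$, so \eqref{eq:criterion} holds. This is the classical existence theorem for countably generated perfect spaces~\cite{Jirina}.
\end{example}

\begin{example}
\textbf{Dieudonn\'e's example}~\cite{Dieudonne}\textbf{.}
Suppose that $Y$ and $C\setminus Y$ both carry $\lambda$. Identify $C$ with $\{0,1\}\times C$ and put $X=(\{0\}\times Y)\cup(\{1\}\times(C\setminus Y))$. Then $X$ carries $\lambda$. Over the second projection, $\lambda_u$ is uniform on $\{(0,u),(1,u)\}$. Only one of these two points lies in $X$, so \eqref{eq:criterion} fails.
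\end{example}

\subsection{Reduction to the Cantor space}

\begin{lemma}\label{lem:permanence}
Suppose that $(\Omega,\cA,P)$ has the Doob property.
\begin{enumerate}
\item If $P(E)>0$, then $P^E$, regarded as a measure on $E$, has the Doob property.
\item If $f$ is a measurable map from $\Omega$ to a standard Borel space, then the trace of $f_*P$ on $f(\Omega)$ has the Doob property.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\cS$ be a $\sigma$-algebra of measurable subsets of $E$. Let $Q$ be a regular conditional probability given the $\sigma$-algebra on $\Omega$ generated by $\cS$. The set $S_0=\{\omega\in E:Q(\omega)(E)<1\}$ belongs to $\cS$, and is null because $\int_EQ(\omega)(E)\dd P=P(E)$. Use $Q(\omega)$ on $E\setminus S_0$ and $P^E$ on $S_0$.

For (2), let $\cS$ be a sub-$\sigma$-algebra on $f(\Omega)$, and let $Q$ be a regular conditional probability given $f^{-1}\cS$. Regard $f$ as a surjection onto $f(\Omega)$. The kernel $\omega\mapsto f_*Q(\omega)$ is $f^{-1}\cS$-measurable, so it equals $Q'\circ f$ for an $\cS$-measurable kernel $Q'$. This is the required kernel.
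\end{proof}

\begin{proposition}\label{prop:reduction}
If $P$ is not perfect, then there is a set $X\subseteq C$ that carries $\lambda$, is not $\lambda$-conull, and has the following properties.
\begin{enumerate}
\item If $P$ has the Doob property, then so does $\lambda_X$.
\item If $P\otimes P$ has the Doob property, then so do $\lambda_X$ and $(\lambda\otimes\lambda)_{X\times X}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $f\colon\Omega\to\mathbb{R}$ such that $f(\Omega)$ is not $f_*P$-conull. The countable set $T$ of atoms of $f_*P$ lies in $f(\Omega)$, so $E=f^{-1}(\mathbb{R}\setminus T)$ has positive measure. By (F3), there is a Borel isomorphism $\iota\colon\mathbb{R}\setminus T\to C$ taking $f_*P^E$ to $\lambda$. Put $g=\iota\circ f|_E$ and $X=g(E)$.

The set $X$ carries $\lambda=g_*P^E$. If it contained a conull Borel set $B$, then $\iota^{-1}(B)\cup T$ would be a conull subset of $f(\Omega)$. For (1), apply Lemma~\ref{lem:permanence} to $E$ and then to $g$. For (2), apply it to $E\times E$, and then to the maps $g\circ\mathrm{pr}_1$ and $g\times g$.
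\end{proof}

\section{Borel images and probability bimeasures}\label{sec:bimeasures}

In this section, we characterise the Doob property of $\lambda_X$. The method is to define a map $\pi$ in two pieces. One piece determines the conditional measures, and the other determines points of $\pi(X)$ at which these measures must be carried by $X$.

\subsection{Closure under Borel images}

\begin{lemma}\label{lem:local}
Suppose that $\nu_X$ has the Doob property. Let $E\subseteq C$ be Borel with $\nu(E)>0$, let $\pi\colon C\to C$ be Borel, and let $(\nu^E_u)$ be the disintegration of $\nu^E$ over $\pi$. Then $\nu^E_u$ is carried by $X$ for $\pi_*\nu^E$-almost every $u\in\pi(X)$.
\end{lemma}
\begin{proof}
The measure $\pi_*\nu^E$ has density $\nu_u(E)/\nu(E)$ with respect to $\pi_*\nu$. By uniqueness of disintegrations, $\nu^E_u=(\nu_u)^E$ for $\pi_*\nu^E$-almost every $u$. This measure is absolutely continuous with respect to $\nu_u$, so the claim follows from \eqref{eq:criterion}.
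\end{proof}

Note that $\pi(X)$ includes the images of points outside $E$, although the values of $\pi$ at those points have no effect on $\nu^E_u$.

\begin{proposition}\label{prop:images}
If $\nu_X$ has the Doob property, then $\varphi(X)\setminus X$ is $\nu$-null for every Borel map $\varphi\colon C\to C$.
\end{proposition}
\begin{proof}
Let $U$ be clopen and put $E=C\setminus U$. We claim that
\[N_U=\varphi(X\cap U)\setminus(X\cup U)\]
is $\nu$-null. It is a subset of $E$, so we may assume that $\nu(E)>0$. Let $\pi$ agree with $\varphi$ on $U$ and with the identity on $E$. Then $\pi_*\nu^E=\nu^E$, and the disintegration of $\nu^E$ is $u\mapsto\delta_u$. The Dirac measure $\delta_u$ is carried by $X$ only if $u\in X$. So Lemma~\ref{lem:local} shows that $\pi(X)\setminus X$ is $\nu^E$-null, which proves the claim.

If $x\in X$ and $\varphi(x)\notin X$, then $\varphi(x)\neq x$, so some clopen $U$ contains $x$ but not $\varphi(x)$. Hence $\varphi(X)\setminus X$ is the union of the countably many sets $N_U$.
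\end{proof}

\subsection{Disintegration of bimeasures}

\begin{definition}[Probability bimeasure]
A \emph{probability bimeasure} on a measurable space $X$ is a function $b(A,B)\in[0,1]$ of two measurable subsets of $X$ that is countably additive in each variable and has $b(X,X)=1$. Its \emph{marginals} are $b_1=b(\cdot,X)$ and $b_2=b(X,\cdot)$. It is \emph{given by a kernel} if there is a kernel $k$ from $X$ to $X$ with $b(A,B)=\int_Ak(x)(B)\dd b_1(x)$ for all $A,B$.
\end{definition}

Every probability bimeasure on $C$ extends to a Borel measure on $C\times C$; see \cite[Corollary 2.9]{KM}, and also \cite[Section 5]{Shirazi}. Disintegrating this measure over the first coordinate shows that the probability bimeasures on $X\subseteq C$ are exactly the functions
\begin{equation}\label{eq:bimeasure}
b(D\cap X,B\cap X)=\int_Dl(u)(B)\dd\tau(u),
\end{equation}
where $l$ is a Borel kernel and both $\tau$ and $\tau l$ are carried by $X$. By Lemma~\ref{lem:kernel}, such a bimeasure is given by a kernel if and only if $l(u)$ is carried by $X$ for $\tau$-almost every $u\in X$.

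\begin{theorem}\label{thm:char}
Let $X\subseteq C$ carry $\lambda$. Then $\lambda_X$ has the Doob property if and only if
\begin{enumerate}[label=(\roman*)]
\item $\varphi(X)\setminus X$ is $\lambda$-null for every Borel $\varphi\colon C\to C$, and
\item every probability bimeasure on $X$ with both marginals $\lambda_X$ is given by a kernel.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $\lambda_X$ has the Doob property. Then (i) is Proposition~\ref{prop:images}. For (ii), let $l$ be a Borel kernel with $\lambda l=\lambda$. Let $\sigma$ be the measure on $C\times C$ with $\sigma(D\times B)=\int_Dl(u)(B)\dd\lambda$. It is atomless because its marginals are.

Fix a clopen set $E$ of measure $1/2$. By (F3), there is a Borel map $(\theta_1,\theta_2)\colon C\to C\times C$ taking $\lambda^E$ to $\sigma$. Let $\pi$ agree with $\theta_1$ on $E$ and with the identity off $E$. Then $\pi_*\lambda^E=\lambda$, and
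\[\sigma(D\times B)=\lambda^E(\pi^{-1}D\cap\theta_2^{-1}B)=\int_D\lambda^E_u(\theta_2^{-1}B)\dd\lambda(u).\]
Hence $l(u)=(\theta_2)_*\lambda^E_u$ for almost every $u$. Since $X\setminus E\subseteq\pi(X)$, Lemma~\ref{lem:local} shows that $l(u)$ is carried by $\theta_2(X)$ for almost every $u\in X\setminus E$. By (i), $\theta_2(X)\subseteq X\cup N$ for a Borel null set $N$. As $\lambda l=\lambda$, we have $l(u)(N)=0$ almost everywhere. Thus $l(u)$ is carried by $X$ for almost every $u\in X\setminus E$. Exchanging $E$ with its complement completes the proof of (ii).

Conversely, assume (i) and (ii). We verify \eqref{eq:criterion} for a Borel map $\pi$. Let $T$ be the set of atoms of $\pi_*\lambda$. For $u\in T$, the measure $\lambda_u$ is a normalised restriction of $\lambda$, so it is carried by $X$. We may therefore assume that $E=\pi^{-1}(C\setminus T)$ has positive measure. Choose a Borel automorphism $\iota$ of $C$ taking the atomless measure $\pi_*\lambda^E$ to $\lambda$, and define
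\[l(v)(B)=\lambda(E)\,\lambda_{\iota^{-1}(v)}(B)+\lambda(B\setminus E).\]
Then $\lambda l=\lambda$. By (ii), $l(v)$ is carried by $X$ for almost every $v\in X$. By (i), the same holds for almost every $v\in\iota\pi(X)$. Since $\lambda_{\iota^{-1}(v)}$ is absolutely continuous with respect to $l(v)$, it follows that $\lambda_u$ is carried by $X$ for $\pi_*\lambda^E$-almost every $u\in\pi(X)$. Together with the case $u\in T$, this gives \eqref{eq:criterion}.
\end{proof}

\section{Perfectness from conditioning}\label{sec:positive}

In this section, we draw two conclusions from Proposition~\ref{prop:images}. The first holds in ZFC, and the second uses an additional hypothesis. Both depend on the following observation.

\begin{lemma}\label{lem:translate}
If $\lambda_X$ has the Doob property, then $X\cap(X+w)$ is not null for any $w\in C$. In particular, $X$ has cardinality $\cont$.
\end{lemma}
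\begin{proof}
The set $X+w$ is not null, whereas $(X+w)\setminus X$ is null by Proposition~\ref{prop:images}. This proves the first claim. It follows that $X+X=C$, which gives the second.
\end{proof}

\subsection{Conditioning on a square}

\begin{theorem}\label{thm:square}
If $P\otimes P$ has the Doob property, then $P$ is perfect. If the $\sigma$-algebra of $P$ is countably generated, the converse also holds.
\end{theorem}
\begin{proof}
Suppose that $P\otimes P$ has the Doob property and $P$ is not perfect. Take $X$ as in Proposition~\ref{prop:reduction}. We apply Proposition~\ref{prop:images} to $X\times X\subseteq C\times C\cong C$ and the map $\varphi(x,y)=(x+y,x)$. This gives a Borel $\lambda\otimes\lambda$-null set
\[N\supseteq\varphi(X\times X)\setminus(X\times X).\]
If $w\notin X$ and $x\in X\cap(X+w)$, then $(w,x)=\varphi(x,x+w)$ belongs to $N$. By Lemma~\ref{lem:translate}, the section of $N$ at each $w\notin X$ has positive measure. Fubini's theorem now shows that $C\setminus X$ is null, a contradiction.

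For the converse, let $f\colon\Omega\to C$ generate the $\sigma$-algebra. If $P$ is perfect, then $f(\Omega)$ is $f_*P$-conull, so $f(\Omega)\times f(\Omega)$ is conull for $f_*P\otimes f_*P$. The trace on this set has the Doob property by Example~\ref{ex:conull}. Taking preimages under $f\times f$ identifies its $\sigma$-algebra with that of $P\otimes P$, so $P\otimes P$ has the Doob property too.
\end{proof}

\subsection{Two consistent hypotheses}

We consider the following statements.
\begin{enumerate}
\item[(M)] Every set of reals of cardinality $\cont$ can be mapped continuously onto $[0,1]$.
\item[(L)] If $A\subseteq\mathbb{R}$ and $(A+h)\setminus A$ is Lebesgue null for every $h\in\mathbb{R}$, then $A$ is null or conull.
\end{enumerate}
Miller~\cite{Miller} proved that (M) holds in the iterated Sacks model. In that model $\cont=\aleph_2$ and $\mathrm{cof}(\cN)=\aleph_1$~\cite{BJ}. Laczkovich~\cite{Laczkovich} proved that (L) is consistent with ZFC, and that it is equivalent to the difference property for Lebesgue measurable functions.

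\begin{theorem}\label{thm:positive}
Each of \textnormal{(M)} and \textnormal{(L)} implies \eqref{D}.
\end{theorem}
\begin{proof}
If \eqref{D} fails, Proposition~\ref{prop:reduction} gives a set $X\subseteq C$ that is not conull and such that $\lambda_X$ has the Doob property.

Assume (M). By Lemma~\ref{lem:translate}, $X$ maps continuously onto $[0,1]$. Compose this map with a Borel isomorphism $[0,1]\to C$ and extend it by (F1). We obtain a Borel map $\varphi$ with $\varphi(X)=C$. By Proposition~\ref{prop:images}, $C\setminus X$ is null, a contradiction.

Assume (L). Let $\iota\colon C\to\mathbb{R}$ be a Borel isomorphism taking $\lambda$ to the standard Gaussian measure, whose null sets are the Lebesgue null sets. The set $A=\iota(X)$ is neither null nor conull. Proposition~\ref{prop:images}, applied to $\varphi(x)=\iota^{-1}(\iota(x)+h)$, shows that $(A+h)\setminus A$ is null for every $h$. This contradicts (L).
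\end{proof}

\section{A nonperfect space with the Doob property}\label{sec:negative}

In this section, we construct a counterexample to \eqref{D} from a tower of models of set theory. Appendix~\ref{app} gives two situations in which such a tower exists. We then combine this with Section~\ref{sec:positive} to prove the main theorem.

\subsection{Null towers}

A \emph{model} will mean a transitive model of a sufficiently large finite fragment of ZFC. Borel sets, maps, measures and kernels on $C$ are coded by reals, and we say that such an object \emph{is in} $M$ if it has a code in $M$. We use the following standard consequences of absoluteness~\cite{BJ}.
\begin{enumerate}[label=(A\arabic*)]
\item The objects in $M$ are closed under composition, preimages, countable Boolean operations on sequences in $M$, integration of kernels, and evaluation at points in $M$.
\item A nonempty Borel set in $M$ has a point in $M$. Every atom of a measure in $M$ is a point in $M$.
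\item Every measure in $M$ has the form $\theta_*\lambda$ for a Borel map $\theta$ in $M$.
\end{enumerate}

\begin{definition}[Null tower]
A \emph{null tower} consists of a limit ordinal $\kappa$, models $M_\alpha$ and Borel $\lambda$-null sets $N_\alpha$, for $\alpha<\kappa$, such that
\begin{enumerate}[label=(\roman*)]
\item the sets $M_\alpha\cap C$ increase with $\alpha$, and their union is $C$;
\item $N_\alpha$ is in $M_{\alpha+1}$, and contains every Borel $\lambda$-null set in $M_\alpha$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:tower}
Let $\rho$ be a measure in $M_\alpha$, and let $U$ be the union of all Borel $\rho$-null sets in $M_\alpha$. Then $U$ is $\rho$-null. Moreover, every Borel set $B$ in $M_\alpha$ with $\rho(B)>0$ has a point in $M_{\alpha+1}$ that lies outside $U$.
\end{lemma}
\begin{proof}
Write $\rho=\theta_*\lambda$ with $\theta$ in $M_\alpha$. Then $\theta^{-1}(U)\subseteq N_\alpha$, so $U$ is disjoint from $\theta(C\setminus N_\alpha)$. The latter set is $\rho$-measurable by (F4), and its preimage under $\theta$ is conull. So it is $\rho$-conull, and $U$ is $\rho$-null.

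The set $\theta^{-1}(B)\setminus N_\alpha$ is a nonempty Borel set in $M_{\alpha+1}$, so it has a point $y$ in $M_{\alpha+1}$. Then $\theta(y)$ is the required point.
\end{proof}

\subsection{Omitting the atoms of kernels}

For a Borel kernel $k$ and a point $w\in C$, define the Borel set
\[Z(k,w)=\{x\in C: k(x)(\{w\})>0\}.\]
For every measure $\rho$ we have $(\rho k)(\{w\})=\int k(x)(\{w\})\dd\rho(x)$. Hence
\begin{equation}\label{eq:atom}
\rho(Z(k,w))>0\iff w\text{ is an atom of }\rho k.
\end{equation}

\begin{theorem}\label{thm:example}
If there is a null tower, then there is a set $X\subseteq C$ such that
\begin{enumerate}
\item $X$ carries $\lambda$, and $\lambda_X$ is not perfect;
\item every Borel probability measure on $X$ has the Doob property;
\item every probability bimeasure on $X$ is given by a kernel.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\gamma<\kappa$, write $2\gamma$ for the ordinal product $2\cdot\gamma$, and choose a point
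\[w_\gamma\in (M_{2\gamma+2}\cap C)\setminus N_{2\gamma+1}.\]
Singletons are null, so $w_\gamma$ is not in $M_{2\gamma+1}$. We call $Z(k,w_\gamma)$, for $k$ a Borel kernel in $M_{2\gamma}$, a \emph{forbidden set of level $\gamma$}. Such a set is in $M_{2\gamma+2}$, and hence in $M_{2\beta}$ for every $\beta>\gamma$. Let $X$ be the complement of the union of all forbidden sets.

\medskip\noindent
\emph{Step 1: a measure $\rho$ is carried by $X$ if and only if every forbidden set is $\rho$-null.}

Forbidden sets are Borel and disjoint from $X$, which gives one direction. Suppose that they are all $\rho$-null, and let $B$ be Borel with $\rho(B)>0$. We show that $B$ meets $X$. Choose $\beta$ such that $\rho$ and $B$ are in $M_{2\beta}$. By Lemma~\ref{lem:tower}, there is a point $x\in B$ in $M_{2\beta+1}$ that avoids every Borel $\rho$-null set in $M_{2\beta}$. In particular, $x$ avoids the forbidden sets of level less than $\beta$.

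Now let $\gamma\geq\beta$ and let $k$ be in $M_{2\gamma}$. The measure $k(x)$ is in $M_{2\gamma+1}$, and so are all of its atoms. Hence $w_\gamma$ is not one of them, and $x\notin Z(k,w_\gamma)$. Thus $x\in B\cap X$.

\medskip\noindent
\emph{Step 2: $X$ carries $\lambda$ but is not $\lambda$-conull.}

If $k$ is in $M_{2\gamma}$, then so is $\lambda k$, and therefore $w_\gamma$ is not an atom of $\lambda k$. By \eqref{eq:atom} and Step 1, $X$ carries $\lambda$.

Taking $k(x)=\delta_x$ shows that $\{w_\gamma\}$ is forbidden, so $w_\gamma\notin X$ for every $\gamma$. Every Borel null set is contained in some $N_{2\gamma+1}$, and so omits $w_\gamma$. Hence $C\setminus X$ is not null. This proves (1).

\medskip\noindent
\emph{Step 3: let $l$ be a Borel kernel, $\pi\colon C\to C$ a Borel map, and $\tau$ a measure such that $\tau l$ is carried by $X$. Then $l(u)$ is carried by $X$ for $\tau$-almost every $u\in\pi(X)$.}

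Choose $\beta$ such that $l$, $\pi$ and $\tau$ are in $M_{2\beta}$. The forbidden sets of level less than $\beta$ are $\tau l$-null and are in $M_{2\beta}$. By Lemma~\ref{lem:tower}, they are all contained in a single Borel $\tau l$-null set $N$. We have $l(u)(N)=0$ for $\tau$-almost every $u$.

Fix such a $u$, and suppose that $u=\pi(x)$ with $x\in X$. Let $\gamma\geq\beta$ and let $k$ be in $M_{2\gamma}$. The composite kernel
\[k'(y)=l(\pi(y))\,k\]
is also in $M_{2\gamma}$, so $Z(k',w_\gamma)$ is forbidden. Since $x\in X$, the point $w_\gamma$ is not an atom of $k'(x)=l(u)k$. By \eqref{eq:atom}, $Z(k,w_\gamma)$ is $l(u)$-null. So the forbidden sets of every level are $l(u)$-null, and Step 1 shows that $l(u)$ is carried by $X$.

\medskip
To prove (2), let $\nu$ be carried by $X$ and let $\pi$ be Borel. Step 3, with $\tau=\pi_*\nu$ and $l(u)=\nu_u$, gives \eqref{eq:criterion}. So $\nu_X$ has the Doob property by Proposition~\ref{prop:criterion}. To prove (3), write the bimeasure in the form \eqref{eq:bimeasure}, apply Step 3 with $\pi$ the identity, and use Lemma~\ref{lem:kernel}.
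\end{proof}

\begin{remark}
By Theorem~\ref{thm:square}, $\lambda_X\otimes\lambda_X$ does not have the Doob property. Thus, when a null tower exists, the Doob property of countably generated spaces is not preserved by products.
\end{remark}

\subsection{Independence}

\begin{theorem}\label{thm:main}
The statement \eqref{D} is false if $\mathrm{add}(\cN)=\cont$, and in particular under Martin's axiom or the continuum hypothesis. It is true in the iterated Sacks model. If \textnormal{ZFC} is consistent, then \eqref{D} is independent of
\[\mathrm{ZFC}\ +\ \mathrm{cof}(\cN)=\aleph_1\ +\ \cont=\aleph_2.\]
The same assertions hold for the restriction of \eqref{D} to countably generated spaces.
\end{theorem}
\begin{proof}
If $\mathrm{add}(\cN)=\cont$, there is a null tower by Proposition~\ref{prop:add}. Theorem~\ref{thm:example} then gives a countably generated counterexample. By Proposition~\ref{prop:amoeba}, there is also such a counterexample in a model of the displayed theory. The iterated Sacks model satisfies the displayed theory and (M), so it satisfies \eqref{D} by Theorem~\ref{thm:positive}.
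\end{proof}

When $\mathrm{cof}(\cN)=\aleph_1$, every cardinal in Cicho\'n's diagram equals $\aleph_1$. Hence no condition on the values of these cardinals and of $\cont$ is provably equivalent to \eqref{D}.

Existence of regular conditional probabilities is also studied as a property of a measurable space, required of all its measures simultaneously. In that setting it is compared with the Radon property~\cite{LFR}, which for a separable metrisable space means universal measurability in a completion. For conditioning on sub-$\sigma$-algebras of the space itself, we obtain the following.

\begin{corollary}
If \textnormal{ZFC} is consistent, the following statement is independent of it: a separable metrisable space on which every Borel probability measure has the Doob property is universally measurable in its completion.
\end{corollary}
\begin{proof}
The set in Theorem~\ref{thm:example} refutes the statement. Now assume \eqref{D}, and let $X$ be a space as in the statement. By identifying its completion with a Borel subset of $C$, we may assume that $X\subseteq C$. Let $\rho$ be a measure on $C$ for which $X$ is not null, and let $H\supseteq X$ be a Borel set of least measure. Then $\rho^H$ is carried by $X$. Its trace is perfect by \eqref{D}, so $H\setminus X$ is $\rho$-null. Hence $X$ is $\rho$-measurable.
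\end{proof}

\appendix
\section{Existence of null towers}\label{app}

In this appendix, we construct the two null towers used in Theorem~\ref{thm:main}. Both constructions are standard, and we refer to \cite{BJ} for the facts about forcing.

\begin{proposition}\label{prop:add}
If $\mathrm{add}(\cN)=\cont$, then there is a null tower of length $\cont$.
\end{proposition}
\begin{proof}
Enumerate $C$ as $(r_\alpha)_{\alpha<\cont}$. By reflection, fix a large $V_\vartheta$ that satisfies the chosen fragment of ZFC. We recursively choose an increasing chain of elementary submodels $M'_\alpha$ of $V_\vartheta$, with $|M'_\alpha|\leq|\alpha|+\aleph_0$, taking unions at limit stages.

Given $M'_\alpha$, fewer than $\cont$ Borel null sets have codes in it. By hypothesis, their union is contained in a Borel null set $N_\alpha$. Choose $M'_{\alpha+1}$ to contain $r_\alpha$ and a code for $N_\alpha$. Finally, let $M_\alpha$ be the transitive collapse of $M'_\alpha$. The collapse fixes every real, so $(M_\alpha,N_\alpha)_{\alpha<\cont}$ is a null tower.
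\end{proof}

\begin{proposition}\label{prop:amoeba}
If \textnormal{ZFC} is consistent, then it is consistent that there is a null tower, $\mathrm{cof}(\cN)=\aleph_1$ and $\cont=\aleph_2$.
\end{proposition}
\begin{proof}
Amoeba forcing has cardinality $\cont$, satisfies the countable chain condition, and adds a Borel null set containing every Borel null set coded in the ground model. Over a model of $\cont=\aleph_2$, iterate this forcing $\omega_1$ times with finite supports. The iteration satisfies the countable chain condition, so cardinals are preserved, and counting names shows that $\cont=\aleph_2$ in the extension. Every real appears at a countable stage.

Let $M_\alpha$ be the model at stage $\alpha$, and let $N_\alpha$ be the null set added at the next step. Nullity and inclusion of Borel sets are absolute, so these form a null tower in the final model. Every null set is contained in some $N_\alpha$, and hence $\mathrm{cof}(\cN)=\aleph_1$.
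\end{proof}

\end{document}
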